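\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent Proof:\ \ }{\hfill$\Box$\par\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Texp}{T_{\exp}}
\newcommand{\Tan}{T_{{\rm an},\exp}}
\newcommand{\Gc}{\Gamma^{\rm cut}}
\begin{document}
\title{The Number of Exponentials on a\\ $\kappa$-bounded Power Series Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In [K--S], Kuhlmann and Shelah built, for $\kappa=\kappa^{<\kappa}$ uncountable, a special $\kappa$-bounded power series field with $2^\kappa$ non-isomorphic exponentials. We show that no special construction and no cardinal arithmetic is needed. Let $\kappa$ be regular and uncountable. If $\R((G))_\kappa$ expands to a model of real exponentiation and $G$ has a cut with countable characters, then it has {\it exactly} $2^{|G|}$ such expansions up to isomorphism, and that many can be found with the same growth rate. Every field of the Kuhlmann--Shelah construction also has $2^{|G|}$ distinct growth rates. The condition on $G$ cannot be dropped. For $\kappa=|G|=\aleph_1$ we determine the number of expansions in all cases in which there is one: it is $1$, $2$ or $2^{\aleph_1}$.
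\end{abstract}

\section{Introduction.}
By Tarski's theorem [T], all real closed fields have the same elementary theory. Wilkie [W] proved that the theory $\Texp$ of $(\R,\exp)$ is model complete and o-minimal, and Ressayre [R] axiomatized it over the theory of restricted exponentiation. A non-archimedean real closed field $K$ may carry many exponentials that make it a model of $\Texp$. We write $N(K)$ for the number of isomorphism types of these models.

\smallskip
Full power series fields $\R((G))$, $G\neq0$, have no exponential [K--K--S]. F.-V.\ and S.~Kuhlmann introduced the exponential rank and obtained fields with infinitely many exponentials of distinct ranks ([K--K], [K]). The closest result to ours is due to Kuhlmann and Shelah [K--S, Theorem~9], who answered a question of Marker. For uncountable $\kappa=\kappa^{<\kappa}$, they start from a chain $\Gamma_0$ of cardinality $\kappa$ with $2^\kappa$ increasing automorphisms of distinct ranks. From it they build a field $\R((G_\kappa))_\kappa$ of cardinality $\kappa$ with $2^\kappa$ exponentials of distinct ranks. Later, Berarducci, Kuhlmann, Mantova and Matusinski [B--K--M--M] parametrized the analytic logarithms on those fields $\R((G))_\kappa$ which have an omega-map. Krapp [Kr] determined the structure that a model of $\Texp$ can induce on a countable or saturated value group. Aschenbrenner and Pynn-Coates [A--P] characterized the exponential field of surreal numbers of countable length up to isomorphism.

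\smallskip
In this paper the field is given, and we compute $N(K)$. Let $\kappa$ be any regular uncountable cardinal. Let $K$ be any non-archimedean model of $\Texp$ whose value group $G$ is a $\kappa$-bounded Hahn group. This includes every model of the form $\R((G))_\kappa$. Suppose that $G$ has a {\it countable cut}, that is, there are nonempty countable sets $A<B$ in $G$ with no element strictly between them. Our main result (Theorem~\ref{main}) is that
\[N(K)=2^{|G|}\,.\]
Moreover, every growth rate that occurs on $K$ is shared by $2^{|G|}$ non-isomorphic exponentials. Under a homogeneity condition there are also $2^{|G|}$ distinct growth rates (Theorem~\ref{ranks}).

\smallskip
Both theorems apply to all the models of [K--S], whatever $\kappa$ and the initial chain may be (Corollary~\ref{ks}). This removes from [K--S, Theorem~9] the hypothesis $\kappa=\kappa^{<\kappa}$ and the supply of automorphisms of $\Gamma_0$, and it replaces $2^\kappa$ by the exact number. In the opposite direction, there are fields $\R((G))_\kappa$ with $N(K)=1$ and with $N(K)=2$ (Theorem~\ref{few}). For $\kappa=|G|=\aleph_1$ no other case remains (Corollary~\ref{tri}). We do not determine $N(K)$ for all groups without a countable cut.

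\smallskip
As in [K--S], we change a logarithm by an automorphism of the value set $\Gamma$ of $G$. There the automorphisms are put into $\Gamma$ by construction. Here we find them in an arbitrary $\Gamma$, using only the isomorphism $\Gamma\simeq G^{<0}$.

\smallskip
Section 2 fixes the notation. The Main Lemma, in Section 3, shows that the levels of a logarithm can be split according to any chain which we call {\it available}. Section 4 produces available chains of the largest possible cardinality, and Section 5 codes subsets of $|G|$ in them. The main theorems follow in Section 6. Section 7 treats the fields with one or two exponentials.

\section{Preliminaries}
A {\bf chain} is a totally ordered set, $A^*$ is the reverse of the chain $A$, and sums of chains are ordered sums. A {\bf cut} is a partition into nonempty sets $A<B$. Its {\bf characters} are the cofinality of $A$ and the coinitiality of $B$. It is {\bf countable} if both are at most $\aleph_0$, and it is a {\bf gap} if $A$ has no last and $B$ no first element.

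A nonempty chain is {\bf $\omega$-bounded} if it has a countable subset which is cofinal and coinitial. A {\bf condensation} is a weakly increasing surjection of chains all of whose fibres are $\omega$-bounded. The following facts are immediate, and we use them freely.
\begin{itemize}
\item Under a condensation, images and preimages of $\omega$-bounded convex sets are $\omega$-bounded and convex. Hence condensations can be composed.
\item A nonempty intersection of two $\omega$-bounded convex sets is $\omega$-bounded. So is the union of an increasing $\omega$-sequence of such sets.
\item If $J_0\to J_1\to\cdots$ are condensations, so are the maps from the $J_n$ to the direct limit.
\end{itemize}

Throughout, {\bf $\kappa$ is a regular uncountable cardinal}. For a chain $X$, the {\bf $\kappa$-bounded Hahn group} $V=(\R^X)_\kappa$ consists of the maps $X\to\R$ with well-ordered support of cardinality $<\kappa$, ordered lexicographically. We write $1_x$ for the characteristic function of $\{x\}$, and $w(g)=\min\supp g$, with $w(0)=\infty$. We put
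\[V[x]=\{g\mid w(g)\geq x\},\qquad V(x)=\{g\mid w(g)>x\}.\]
The map $w:V^{<0}\to X$ is a condensation. The field $\R((G))_\kappa$ of power series with support of cardinality $<\kappa$ has additive group $(\R^G)_\kappa$.

\begin{lemma}\label{balls}
Let $\aleph_1\leq\theta\leq\kappa$, and suppose that $V=(\R^X)_\kappa$ has a cut with both characters $<\theta$. Then $X=X'+X''$, where $X'$ is nonempty of cofinality $<\theta$, and $X''$ is empty or of coinitiality $<\theta$. If the cut is a gap, then $X''$ can be taken nonempty.
\end{lemma}
\begin{proof}
Let $(A,B)$ be the cut. Take $A_0$ cofinal in $A$ and $B_0$ coinitial in $B$, of cardinality $<\theta$. The cosets $a+V[w(b-a)]$, for $a\in A_0$ and $b\in B_0$, meet pairwise, so they are nested. There are fewer than $\kappa$ of them, so their intersection is a coset $g+H$ of a convex subgroup $H$. If $g+H\subseteq A$, then every element above $g+H$ lies above one of these cosets, hence in $B$. So the cut is the upper edge of $g+H$. The case $g+H\subseteq B$ is symmetric. Otherwise $g+H$ contains some $a\in A_0$ and $b\in B_0$. Then $H=V[x]$ for $x=w(b-a)$, and no coset of $V(x)$ meets both $A$ and $B$. As $V[x]/V(x)\simeq\R$ is complete, the cut is an edge of a coset of $V(x)$.

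After a translation and possibly a reflection, the cut is therefore the upper edge of a proper convex subgroup $H'$, and $H'\neq0$ if it is a gap. Take $X''=w(H'\setminus\{0\})$.
\end{proof}

Let $K$ be a real closed field with natural valuation $v$, valuation ring $R_v$ and group of positive units $U$. A {\bf $\Texp$-exponential} is a map $\exp$ with $(K,\exp)\models\Texp$, and $\log$ denotes its inverse. We use Ressayre's theorem [R] in the following form. Let $(K,\exp)\models\Texp$, and let $\log':K^{>0}\to K$ be an isomorphism of ordered groups that agrees with $\log$ on $U$. Then $\log'$ is the inverse of a $\Texp$-exponential if and only if
\begin{equation}\label{ga}
v(\log'a)>v(a)\qquad\mbox{for all }a\in K^{>0}\setminus R_v\,.
\end{equation}
By [D--M--M], the same holds for the theory $\Tan$ of the reals with restricted analytic functions and exponentiation, the restricted analytic functions being kept fixed.

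\medskip
{\bf Until the end of Section 6, $(K,\exp)$ is a non-archimedean model of $\Texp$ with value group $G=(\R^\Gamma)_\kappa$.} The logarithm induces an isomorphism $K^{>0}/U\simeq K/R_v$, so $G\simeq K/R_v$. If $K=\R((G))_\kappa$, then $K/R_v\simeq(\R^{G^{<0}})_\kappa$, and our assumption on $G$ is automatic.

As in [K--K] and [K], the formula
\[h(w(v(a)))=v(\log a)\qquad(a\in K^{>0}\setminus R_v)\]
defines an isomorphism of chains $h:\Gamma\to G^{<0}$. We put
\[\zeta=w\circ h:\Gamma\to\Gamma\,.\]
This is a condensation. Condition (\ref{ga}) for $\log$ says that $\zeta\gamma>\gamma$ for all $\gamma$.

We say that $\gamma,\gamma'\in\Gamma$ have the same {\bf level} if $\zeta^n\gamma=\zeta^n\gamma'$ for some $n$. In the field, this means that the $n$-th iterated logarithms of the corresponding elements are archimedean equivalent for some $n$; compare [M--M] and [B--M]. They have the same {\bf class} if $\zeta^n\gamma\geq\gamma'$ and $\zeta^n\gamma'\geq\gamma$ for some $n$. Levels and classes are convex, and each class is a union of levels. The chain of levels and the chain of classes are isomorphism invariants of $(K,\exp)$. The chain of classes is the reverse of the {\bf logarithmic rank} of [K--S]; see [K--K, Lemma~9].

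Levels are $\omega$-bounded, being the fibres of the map from $\Gamma$ to the direct limit of the maps $\zeta$. The class of $\gamma$ is $\omega$-bounded too, being the convex hull of any sequence $(\gamma_i)_{i\in\Z}$ with $\gamma_0=\gamma$ and $\zeta\gamma_i=\gamma_{i+1}$. If $C$ is a level or a class, put $C^+=\zeta(C)$. Then $C=\zeta^{-1}(C^+)$. For a level, $C^+$ is a level and $C^+>C$. For a class, $C^+=C$.

\begin{proposition}\label{twist}
{\rm(a)} $K$ has at most $2^{|G|}$ exponentials.

{\rm(b)} Let $\tau\in\Aut(\Gamma)$ satisfy $\zeta\tau\gamma>\gamma$ for all $\gamma$. Then $K$ has a $\Texp$-exponential $\exp_\tau$ which agrees with $\exp$ on $R_v$ and induces the map $\zeta\tau$ on $\Gamma$.
\end{proposition}
\begin{proof}
Let $\{m_g\mid g\in G\}$ be a complement of $U$ in the divisible group $K^{>0}$, with $v(m_g)=g$.

(a) The products $m_gp$, where $p$ runs through representatives of $K/R_v$, form a dense subset of $K$ of cardinality $|G|$. So $|K|\leq2^{|G|}$, and an exponential is determined by its values on this subset.

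(b) Lift $\tau$ to $G$ by $\hat\tau(\sum g_\gamma1_\gamma)=\sum g_\gamma1_{\tau\gamma}$. Put $\log_\tau(m_gu)=\log(m_{\hat\tau g}u)$ for $u\in U$. This isomorphism of ordered groups agrees with $\log$ on $U$ and induces $h\tau$ in place of $h$. The hypothesis on $\tau$ is condition (\ref{ga}).
\end{proof}

\section{The Main Lemma.}
We write $\Gamma^{>\gamma}$ for the final segment above $\gamma$, and we consider the following homogeneity condition:
\[{\bf(H)}\qquad\Gamma^{>\gamma}\simeq\Gamma^{>\zeta\gamma}\quad\mbox{for all }\gamma\in\Gamma.\]
A {\bf block} is a level or, if (H) holds, a class.

\begin{lemma}\label{tails}
{\rm(a)} The order type of an interval $(a,b)$ of $G$ depends only on the order type of $\Gamma^{>w(b-a)}$.

{\rm(b)} If $\Gamma^{>\zeta\gamma}\simeq\Gamma^{>\zeta\gamma'}$, then $\Gamma^{>\gamma}\simeq\Gamma^{>\gamma'}$.

{\rm(c)} If $\gamma,\gamma'$ lie in one block, then $\Gamma^{>\gamma}\simeq\Gamma^{>\gamma'}$.
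\end{lemma}
\begin{proof}
(a) Put $g=b-a$ and $\delta=w(g)$. Then $(a,b)\simeq(0,g)$, and $G[\delta]$ is the lexicographic sum of $\R g$ and $G(\delta)=(\R^{\Gamma^{>\delta}})_\kappa$.

(b) Apply (a) to $\Gamma^{>\gamma}\simeq(h\gamma,0)$.

(c) For a level, apply (b) repeatedly. Now assume (H), and let $\gamma\leq\gamma'\leq\zeta^n\gamma$. Each of the chains $\Gamma^{>\gamma}$ and $\Gamma^{>\gamma'}$ is isomorphic to a final segment of the other. Each is isomorphic to an interval of $G$, hence to its own reverse. By Lindenbaum's theorem [Ro, Theorem~1.44], two chains are isomorphic if the first is isomorphic to an initial segment of the second and the second to a final segment of the first. This gives the assertion.
\end{proof}

Let $C$ be a block. Two points $a<b$ of $C$ are {\bf apart} if $w(hb-ha)\in C^+$. This holds if $\zeta a\neq\zeta b$, and it persists when $a$ is decreased or $b$ is increased within $C$. A {\bf cell} of $C$ is a convex subset which has a cofinal and coinitial increasing sequence $(x_i)_{i\in\Z}$ whose consecutive terms are apart. We call such a sequence a {\bf scale} of the cell.

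\begin{lemma}\label{cells}
{\rm(a)} Given two cells of $C$ with scales $(x_i)$ and $(y_i)$, there is an isomorphism between them that sends each $x_i$ to $y_i$.

{\rm(b)} If $J\subseteq C^+$ is convex and $\omega$-bounded, then $\zeta^{-1}(J)$ is a cell of $C$. In particular $C$ is a cell.
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{tails}(a) and (c), $[x_i,x_{i+1})\simeq[y_i,y_{i+1})$ for each $i$.

(b) The set $\zeta^{-1}(J)$ is $\omega$-bounded. With each point $y$ it contains $h^{-1}(2hy)$ and $h^{-1}(\frac12hy)$, which lie on either side of $y$ and are apart from it. So a scale can be chosen recursively.
\end{proof}

An $\omega$-bounded chain $A$ is {\bf available at $\gamma$} if, for every $n\in\N$, some convex subset of $G[\zeta^n\gamma]$ has a condensation onto $A$. This depends only on the class $Q$ of $\gamma$, so we also say that $A$ is available on $Q$. The one-point chain is available, and so is every $\omega$-bounded convex subset of an available chain.

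\begin{lemma}\label{avail}
Let $A$ be available at $\gamma$, and let $C$ be a block containing $\gamma$.

{\rm(a)} Every cell of $C$ has a condensation onto $A$.

{\rm(b)} There is a condensation $C\to A$ whose fibres are cells.

{\rm(c)} If $B_a$ is available at $\gamma$ for each $a\in A$, so is $\sum_{a\in A}B_a$.
\end{lemma}
\begin{proof}
(a) Take a convex $J'\subseteq G[\zeta^3\gamma]$ that condenses onto $A$. All elements of $h(\zeta\gamma)+J'$ are negative of value $\zeta^2\gamma$. So $J=h^{-1}(h(\zeta\gamma)+J')$ is a convex subset of $C^+$ isomorphic to $J'$. It is $\omega$-bounded because $A$ is. Thus $\zeta^{-1}(J)$ is a cell of $C$ that condenses onto $A$, and all cells of $C$ are isomorphic to it.

(b) By (a), there is a condensation $q:C^+\to A$. Take $q\circ\zeta$.

(c) The sum is $\omega$-bounded. By (b) and (a), the level $C_n$ of $\zeta^n\gamma$ condenses onto it, and $h(C_n)\subseteq G[\zeta^n\gamma]$.
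\end{proof}

\begin{lemma}[Main Lemma]\label{mainl}
For each class $Q$, let $A_Q$ be a chain available on $Q$. For a level $C\subseteq Q$ put $A_C=A_Q$.

{\rm(a)} There is $\tau$ as in Proposition~\ref{twist} such that $\exp_\tau$ has the same classes as $\exp$, and its chain of levels is $\sum_CA_C$, the sum being over the levels of $\exp$.

{\rm(b)} If {\rm(H)} holds, there is $\tau$ as in Proposition~\ref{twist} such that the chain of classes of $\exp_\tau$ is $\sum_QA_Q$.
\end{lemma}
\begin{proof}
(a) For each level $C$, fix a condensation $C\to A_C$ whose fibres $J_{C,a}$ are cells, and fix a scale of each fibre. Let $(x_i)$ and $(x_i^+)$ be the scales of $J_{C,a}$ and $J_{C^+,a}$. Choose $z<0$ with $w(z)=x_0^+$, and let $y_{-1},y_0,y_1$ be the preimages of $3z,2z,z$ under $h$. For $i\geq2$ choose $y_i$ and $y_{-i}$ with
\[\zeta y_i=x^+_{i-1},\qquad\zeta y_{-i}=x^+_{-i+1}\,.\]
Then $(y_i)$ is a scale of the cell $\zeta^{-1}(J_{C^+,a})$. Let $\tau$ map $J_{C,a}$ isomorphically onto this cell, with $\tau x_i=y_i$. As $a$ varies, both families of cells partition $C$ in order type $A_C$. So we obtain $\tau\in\Aut(\Gamma)$ preserving every level.

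It follows that $(\zeta\tau)^n\gamma$ and $\zeta^n\gamma$ lie in the same level of $\exp$. Hence $\zeta\tau\gamma>\gamma$, and $\zeta\tau$ has the same classes as $\zeta$. Since $\zeta\tau$ maps $J_{C,a}$ onto $J_{C^+,a}$, no iterate of it identifies points of different fibres. On the other hand,
\[\zeta\tau([x_{-m},x_m])\subseteq[x^+_{-m+1},x^+_{m-1}]\qquad(m\geq1),\]
so $(\zeta\tau)^m$ is constant on $[x_{-m},x_m]$. Therefore the levels of $\exp_\tau$ are exactly the sets $J_{C,a}$.

(b) Now the classes are blocks. Fix a condensation $Q\to A_Q$ whose fibres are cells, and let $J$ be a fibre, with scale $(x_i)$. Choose $y_i$ with $\zeta y_i=x_{i+2}$. Then $(y_i)$ is a scale of $\zeta^{-1}(J)$. Let $\tau$ map $J$ isomorphically onto $\zeta^{-1}(J)$, with $\tau x_i=y_i$. Again these maps combine to an automorphism of $\Gamma$. We have $\zeta\tau(J)=J$ and $\zeta\tau x_i=x_{i+2}$. Hence $\zeta\tau\gamma>\gamma$ on $J$, and $J$ is a class of $\exp_\tau$.
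\end{proof}

\section{Available chains of maximal cardinality.}
In this section $\gamma\in\Gamma$ is fixed, and ``available'' means available at $\gamma$. An available chain has cardinality at most $|G[\gamma]|$. We shall show that this bound is attained. The recursion in the first lemma is in the spirit of [K--K--S].

\begin{lemma}\label{long}
There is an available chain with a last element which contains a strictly increasing sequence of length $\kappa$.
\end{lemma}
\begin{proof}
Put $\gamma^n_0=\zeta^{2n}\gamma$ and $c_n=h(\gamma_0^n)$, so that $w(c_n)<\gamma_0^{n+1}$. By recursion on $\alpha<\kappa$, simultaneously for all $n$, define
\[\gamma^n_\alpha=h^{-1}\Bigl(c_n+\sum_{\beta<\alpha}1_{\gamma_\beta^{n+1}}\Bigr).\]
Inductively, the argument of $h^{-1}$ lies in $G^{<0}$, and $\gamma^n_\alpha$ increases strictly with $\alpha$. Let $J_n$ be the convex hull of $\{\gamma_\alpha^n\mid\alpha<\kappa\}$. In the full Hahn group $\R^\Gamma$, put
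\[g_n=c_n+\sum_{\beta<\kappa}1_{\gamma^{n+1}_\beta}\,.\]
Split the coset $c_n+G[\gamma_0^{n+1}]$ into the part $U_n^-$ below $g_n$ and the part $U_n^+$ above $g_n$. For $x$ in this coset, $\psi_n(x)=w(x-g_n)$ belongs to $J_{n+1}$, since $\supp(x-c_n)$ omits some $\gamma_\beta^{n+1}$.

Given $\delta\in J_{n+1}$, choose $\alpha$ with $\gamma^{n+1}_\alpha>\delta$. The fibres of $\psi_n$ over $\delta$ in $U_n^-$ and $U_n^+$ are the translates by $h(\gamma^n_\alpha)$ of the sets of negative, respectively positive, elements of value $\delta$. So $\psi_n$ condenses $U_n^-$ onto $J_{n+1}$ and $U_n^+$ onto $J_{n+1}^*$.

Now $\psi_n(h\gamma_\alpha^n)=\gamma_\alpha^{n+1}$, and $h(J_n)=\{x\in U_n^-\mid x\geq c_n\}$. Hence $\psi_n\circ h:J_n\to J_{n+1}$ is a condensation. The direct limit $A$ of these maps has a first element, and the $\gamma^0_\alpha$ have distinct images in it. For every $n$, the coset $U_n^-\cup U_n^+$, and hence $G[\zeta^{2n+2}\gamma]$, condenses onto $A+A^*$. This chain has both endpoints, so it is as required.
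\end{proof}

\begin{lemma}\label{power}
If $A$ is available, there is an available chain of cardinality at least $|A|^{<\kappa}$.
\end{lemma}
\begin{proof}
In the chain of Lemma~\ref{long}, replace each term of the $\kappa$-sequence by a copy of $A$. By Lemma~\ref{avail}(c), the resulting chain $\Delta$ is available. Let $*$ be its last element. Let $\mathcal W$ be the set of well-ordered subsets of $\Delta\setminus\{*\}$ of cardinality $<\kappa$. Then $|\mathcal W|\geq|A|^{<\kappa}$.

Fix $n$. Let $C$ be the level of $\zeta^{n+1}\gamma$, let $q:C\to\Delta$ be a condensation, and choose $s(\delta)\in q^{-1}(\delta)$ for each $\delta$. The elements $x$ with $w(x)\in C$ or $w(x)>C$ form an $\omega$-bounded convex subgroup $H$ of $G[\zeta^n\gamma]$. Put $\rho(x)=q(w(x))$ in the first case and $\rho(x)=*$ in the second. For $W\in\mathcal W$ let
\[b_W=\sum_{\delta\in W}1_{s(\delta)},\qquad U_W=\{x\in H\mid\rho(x-b_W)>W\}.\]
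Thus $U_\emptyset=H$. For $W<\delta<*$, let $N_{W,\delta}$ and $P_{W,\delta}$ be the sets of $x<b_W$, respectively $x>b_W$, with $\rho(x-b_W)=\delta$. Let $Z_W$ be the set of $x$ with $\rho(x-b_W)=*$. From left to right, $U_W$ consists of the sets $N_{W,\delta}$ with $\delta$ increasing, then $Z_W$, then the sets $P_{W,\delta}$ with $\delta$ decreasing. All these sets are convex and $\omega$-bounded. Furthermore,
\[P_{W,\delta}=P'_{W,\delta}+U_{W\cup\{\delta\}}+P''_{W,\delta}\]
with $P'_{W,\delta}$ and $P''_{W,\delta}$ nonempty. These two sets are $\omega$-bounded as well. Indeed, their inner ends are approached by the elements $b_{W\cup\{\delta\}}\mp\frac1m1_\varepsilon$, where $m\geq2$ and $\varepsilon\geq s(\delta)$ runs through a countable cofinal subset of $q^{-1}(\delta)$.

Call $N_{W,\delta}$, $Z_W$, $P'_{W,\delta}$ and $P''_{W,\delta}$ the {\it pieces} belonging to $W$. An element of $U_W$ lies in one of them or in some $U_{W\cup\{\delta\}}$. If $W\neq\emptyset$ has no last element, then $U_W$ is the intersection of the $U_{W'}$ over the proper initial segments $W'$ of $W$. Finally, $x\in U_W$ implies $s(W)\subseteq\supp x$. So, starting from $U_\emptyset$, every $x\in H$ reaches a piece in fewer than $\kappa$ steps.

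Pieces belonging to $W_1$ and $W_2$ can be compared inside $U_W$, where $W$ is the longest common initial segment of $W_1$ and $W_2$. This shows that distinct pieces are disjoint and that their order depends only on their labels. Hence the pieces are the fibres of a condensation of $H$ onto a chain $B$ that does not depend on $n$. Thus $B$ is available, and $|B|\geq|\mathcal W|$.
\end{proof}

\begin{proposition}\label{size}
There is an available chain of cardinality $|G[\gamma]|$.
\end{proposition}
\begin{proof}
Let $\mu$ be the least cardinal greater than the cardinalities of all available chains. We must show that $|G[\gamma]|<\mu$. By Lemmas~\ref{long} and \ref{power}, $\kappa<\mu$, and $\nu^{<\kappa}<\mu$ whenever $\nu<\mu$. By Lemma~\ref{avail}(c), $\mu$ is regular.

Define $\chi:G\to G$ by $\chi(x)=h(w(x))$ for $x<0$, $\chi(0)=0$ and $\chi(-x)=-\chi(x)$. This is the contraction of [K--K], extended to all of $G$. It is a condensation, and $\chi(G[\delta])\subseteq G[\zeta\delta]$. Call a sequence $\bar g=(g_n)_{n\in\N}$ {\it admissible} if $g_n\in G[\zeta^n\gamma]$ for all $n$. For such a sequence put
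\[J_0=G[\gamma],\qquad f_n(x)=\chi(x-g_n),\qquad J_{n+1}=f_n(J_n).\]
By induction, $J_n$ is an $\omega$-bounded convex subset of $G[\zeta^n\gamma]$, and $f_n:J_n\to J_{n+1}$ is a condensation. So the direct limit $A_{\bar g}$ is available. In particular $|A_{\bar g}|<\mu$.

For $Y\subseteq\Gamma$ let $M(Y)=\{x\in G\mid\supp x\subseteq Y\}$. If $|Y|<\mu$, then $M(Y)$ and the set of $\omega$-sequences in $M(Y)$ have cardinality $<\mu$. We can therefore close off in $\kappa$ steps, using the regularity of $\mu$ and $\kappa$, to obtain $Y$ with $|Y|<\mu$ such that $M=M(Y)$ satisfies:
\begin{itemize}
\item[(i)] $\delta\in Y$ if and only if $h\delta\in M$;
\item[(ii)] for each admissible $\bar g$ with terms in $M$, every fibre of $J_0\to A_{\bar g}$ meets $M$.
\end{itemize}
We claim that $G[\gamma]\subseteq M$. Otherwise take $x_0\in G[\gamma]\setminus M$. Given $x_n\in G[\zeta^n\gamma]\setminus M$, let $\delta_n$ be the least element of $\supp x_n$ outside $Y$, and let $g_n\in M$ be the truncation of $x_n$ below $\delta_n$. By (i),
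\[x_{n+1}:=\chi(x_n-g_n)=\pm h\delta_n\]
lies in $G[\zeta^{n+1}\gamma]\setminus M$. The sequence $\bar g$ so defined is admissible. By (ii), some $y_0\in M\cap J_0$ has the same image in $A_{\bar g}$ as $x_0$. By (i), $M$ is closed under $\chi$, so all the elements $y_{n+1}=f_n(y_n)$ lie in $M$. But $y_n=x_n$ for large $n$, a contradiction. Hence $|G[\gamma]|\leq|M|<\mu$.
\end{proof}

In particular, $|G[\gamma]|$ depends only on the class of $\gamma$.

\section{Families of $2^{|G|}$ distinct chains.}
Let $\Gc$ be the set of $\gamma\in\Gamma$ such that some countable cut of $G$ separates two elements of $G[\gamma]$. It is an initial segment of $\Gamma$, and it is nonempty if $G$ has a countable cut.

\begin{lemma}\label{cut}
The set $\Gc$ is a union of classes, and $\Z$ is available on each of them. Outside $\Gc$, no two levels and no two classes are adjacent.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gc$. Lemma~\ref{balls}, applied to $G[\gamma]$, splits $\{\gamma\}\cup\Gamma^{>\gamma}$ as $X'+X''$. The sets $h(X')$ and $h(X'')\cup G^{\geq0}$ determine a countable cut of $G$ which separates $h\gamma$ from $0$. So $\zeta\gamma\in\Gc$, and $\Gc$ is a union of classes.

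Next take a countable cut separating two elements of $G[\zeta^{n+1}\gamma]$. Its translates by the integer multiples of $1_{\zeta^n\gamma}$ divide $G[\zeta^n\gamma]$ into $\omega$-bounded convex sets, ordered like $\Z$. So $\Z$ is available at $\gamma$.

Finally, let $C<C'$ be adjacent levels or classes, with $\gamma\in C$ and $\gamma'\in C'$. The cut between them is countable, and $h$ carries it to a cut that separates $h\gamma$ from $h\gamma'$. Both lie in $G[\gamma]$, so $\gamma\in\Gc$.
\end{proof}

We now code well-founded trees in chains, a familiar device (compare [F--S]).

\begin{proposition}\label{code}
Suppose that $G$ has a countable cut, and let $\lambda=|G|$. For each $S\subseteq\lambda$ and each class $Q$ there is a chain $A^S_Q$, available on $Q$, such that the chains $\sum_QA_Q^S$ $(S\subseteq\lambda)$ are pairwise non-isomorphic. The same holds for the chains $\sum_CA_C^S$, summed over the levels as in Lemma~\ref{mainl}.
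\end{proposition}
\begin{proof}
Choose a strictly decreasing coinitial sequence $(Q_j)_{j<\theta}$ of classes in $\Gc$, with $\theta=1$ if there is a first class. By Proposition~\ref{size}, there is a chain $D_j$ available on $Q_j$ whose cardinality $\mu_j$ equals $|G[\gamma]|$ for all $\gamma\in Q_j$. The $\mu_j$ increase weakly, and $|j|\leq\mu_j$. As each $Q_j$ is $\omega$-bounded, $\lambda\leq\sum_j\mu_j$. Let $\alpha_j$ be the ordinal sum $\sum_{i<j}\mu_i$, and let $I_j=[\alpha_j,\alpha_j+\mu_j)$. The intervals $I_j$ cover $\lambda$, and $|\alpha|\leq\mu_j$ for $\alpha\in I_j$.

Fix $j$. For $|\alpha|\leq\mu_j$ and $2\leq n<\omega$ we define chains $E(\alpha,n)$ by recursion on $\alpha$. Choose an injection $\beta\mapsto d_\beta$ of $\alpha$ into $D_j$, and put
\[E(\alpha,n)=\Z+n+\Z+\sum_{d\in D_j}E_d\,,\qquad
E_d=\begin{cases}E(\beta,n+1)&\mbox{if }d=d_\beta,\\ \Z&\mbox{otherwise.}\end{cases}\]
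Here $n$ stands for the chain with $n$ elements, which we call the {\it head} of $E(\alpha,n)$. Finite chains are convex subsets of $\Z$. So Lemmas~\ref{cut} and \ref{avail}(c) show by induction that $E(\alpha,n)$ is available on $Q_j$.

Given $S$, choose an injection of $S\cap I_j$ into $D_j$. Let $A^S_{Q_j}$ be obtained from $D_j$ by replacing the image of each $\alpha\in S\cap I_j$ by $E(\alpha,2)$, and every other point by $\Z$. Put $A_Q^S=\Z$ for the other classes in $\Gc$, and $A^S_Q=1$ for the classes outside $\Gc$.

Let $\Lambda$ be either of the two sums in the statement. We recover $S$ from the order type of $\Lambda$. Consider the equivalence relation of having only finitely many points in between, and call an equivalence class a {\it marker} if it is finite with at least two elements. The chains placed over $\Gc$ have no endpoints. Outside $\Gc$, no two points of $\Lambda$ are adjacent, by Lemma~\ref{cut}. Hence the markers are exactly the heads of the copies of the chains $E(\alpha,n)$ used in the construction.

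Define the {\it parent} of a marker of size $n+1\geq3$ to be the greatest marker of size $n$ below it. All markers in $E(\alpha,n)$ other than the head have size $>n$. So the children of the head of a copy of $E(\alpha,n)$ are exactly the heads of its summands $E(\beta,n+1)$, $\beta<\alpha$. Thus the markers form a well-founded forest, in which the head of $E(\alpha,n)$ has rank $\alpha$. The set of ranks of the markers of size $2$ is $S$.
\end{proof}

\section{Growth Rates.}
\begin{theorem}\label{main}
Let $\kappa$ be a regular uncountable cardinal. Let $(K,\exp)$ be a non-archimedean model of $\Texp$ whose value group $G$ is a $\kappa$-bounded Hahn group; for instance, $K=\R((G))_\kappa$. If $G$ has a countable cut, then
\[N(K)=2^{|G|}.\]
More precisely, $K$ has $2^{|G|}$ pairwise non-isomorphic $\Texp$-exponentials which agree with $\exp$ on the valuation ring and have the same classes, hence the same logarithmic rank, as $\exp$. If $(K,\exp)$ expands to a model of $\Tan$, then so do all of these, with the same restricted analytic functions.
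\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{twist}(a). For $S\subseteq|G|$, apply Lemma~\ref{mainl}(a) to the chains $A_Q^S$ of Proposition~\ref{code}. The resulting exponentials have pairwise non-isomorphic chains of levels. The last assertion follows from (\ref{ga}).
\end{proof}

\begin{theorem}\label{ranks}
In the situation of Theorem~\ref{main}, suppose also that {\rm(H)} holds. Then the $\Texp$-exponentials of $K$ have exactly $2^{|G|}$ distinct logarithmic ranks, and this many ranks are attained by exponentials agreeing with $\exp$ on the valuation ring. Each rank that occurs is shared by $2^{|G|}$ pairwise non-isomorphic exponentials.
\end{theorem}
\begin{proof}
Use Lemma~\ref{mainl}(b) in place of (a). For the last assertion, apply Theorem~\ref{main} to an exponential of the given rank.
\end{proof}

We turn to the models of [K--S, Theorem~7]. There one is given any nonempty chain $\Gamma_0$ with an automorphism that moves every point up. The chain $\Gamma=\bigcup_{\mu<\kappa}\Gamma_\mu$ is the $\kappa$-th iterated lexicographic power of $\Gamma_0$, and $G=G_\kappa=(\R^\Gamma)_\kappa$. The field $K=\R((G_\kappa))_\kappa$ is made into a model of $\Tan$. By [K--S, Section~4], its map $h$, called $l$ there, has these two properties.
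\begin{itemize}
\item[(K1)] There is $\sigma\in\Aut(\Gamma)$ with $\sigma(\Gamma_0)=\Gamma_0$ such that $\sigma\gamma>\gamma$ and $h\gamma=-1_{\sigma\gamma}$ for all $\gamma\in\Gamma_0$.
\item[(K2)] If $\gamma\in\Gamma_\mu$ and $\mu>0$, then $\supp h\gamma\subseteq\Gamma_\alpha$ for some $\alpha<\mu$.
\end{itemize}

\begin{corollary}\label{ks}
For every regular uncountable $\kappa$ and every such $\Gamma_0$, the $\Texp$-exponentials of $\R((G_\kappa))_\kappa$ have exactly $2^{|G_\kappa|}$ logarithmic ranks, and each rank is shared by $2^{|G_\kappa|}$ non-isomorphic exponentials.
\end{corollary}
\begin{proof}
By (K2), there is no sequence $(\delta_n)$ in $\Gamma\setminus\Gamma_0$ with $\delta_{n+1}\in\supp h\delta_n$ for all $n$. So each $\gamma$ has an iterate $\delta=\zeta^n\gamma$ in $\Gamma_0$. As $\zeta\delta=\sigma\delta$, we have $\Gamma^{>\delta}\simeq\Gamma^{>\zeta\delta}$. Now (H) follows from Lemma~\ref{tails}(b).

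It remains to find a countable cut. Fix $\gamma\in\Gamma_0$, and put $\gamma_n=\sigma^{3n}\gamma$ and $c_n=h\gamma_n=-1_{\sigma\gamma_n}$. Let
\[I_n=h^{-1}\bigl([\,c_n-1_{\sigma^2\gamma_n}\,,\;c_n-1_{\sigma^4\gamma_n}]\bigr),\qquad\varphi_n(\delta)=w(h\delta-c_n).\]
Then $\varphi_n$ maps $I_n$ monotonically onto $[\sigma^2\gamma_n,\sigma^4\gamma_n]$, and $I_{n+1}\subseteq(\sigma^2\gamma_n,\sigma^3\gamma_n)$. For $\delta\in I_n$, the support of $h\delta$ contains both $\sigma\gamma_n$ and $\varphi_n(\delta)$. In particular $\delta\notin\Gamma_0$.

Let $Z_m$ be the set of $\delta_0\in I_0$ for which $\delta_{n+1}=\varphi_n(\delta_n)$ lies in $I_{n+1}$ for all $n<m$. These sets are nonempty, convex and decreasing, and there are $a_m,b_m\in Z_m$ with $a_m<Z_{m+1}<b_m$. By the first sentence of the proof, $\bigcap_mZ_m=\emptyset$. So $(a_m)$ and $(b_m)$ determine a countable cut of $\Gamma\simeq G^{<0}$, and Theorem~\ref{ranks} applies.
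\end{proof}

For example, let $\Gamma_0=\Z$. All the logarithms that [K--S] constructs on this field have rank $1$. Here $|G_\kappa|=2^{<\kappa}$, by induction on $\mu$ and by Lemma~\ref{power}. So the field has $2^{(2^{<\kappa})}$ distinct ranks.

\section{Fields with one or two exponentials.}\label{last}
We now drop the standing assumption of Sections 2--6. The saturated case of the next theorem is well known, and the other cases use the same back-and-forth argument. We need that $\Texp$ is exponentially bounded: in every model, each definable unary function is eventually bounded by an iterate of $\exp$ (see [M--M]).

\begin{theorem}\label{few}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. Let $G$ be a divisible ordered abelian group of cardinality $\kappa$ without a largest archimedean class. Suppose that no cut of $G$ has both characters $<\kappa$, and let $K=\R((G))_\kappa$. Then $N(K)=2$ if $G$ has countable cofinality, and $N(K)=1$ otherwise.
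\end{theorem}
\begin{proof}
Call a real closed field {\it full} if it has cardinality $\kappa$, no gap with both characters $<\kappa$, and no cofinal sequence of the form $(x^n)_{n\in\N}$. By Lemma~\ref{balls}, $K$ is full. Its cofinality $\theta$ is that of $G$. If $\theta=\kappa$, then $K$ is $\kappa$-saturated as a chain. By o-minimality, $K$ and all its expansions to models of $\Texp$ are saturated. Existence and uniqueness of saturated models of cardinality $\kappa$ give $N(K)=1$. So let $\theta<\kappa$, and let $T$ be either $\Texp$ or the theory of real closed fields.

{\it Any isomorphism between cofinal elementary substructures of cardinality $<\kappa$ of two full models of $T$ extends to the models.} Indeed, an element outside a cofinal subfield determines a gap in it. The image of this gap is filled in the other model, by fullness. By o-minimality the isomorphism extends to the definable closures, and we go back and forth for $\kappa$ steps.

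A {\it tower} is a sequence $(x_i)$ with $x_i>\dcl(x_j\mid j<i)$ for all $i$. By o-minimality, the isomorphism type of the definable closure of a tower depends only on its length. A full field of cofinality $\theta$ has a cofinal tower of length $\theta$ in the field language. Hence any two such fields are isomorphic. A model of $\Texp$ of uncountable cofinality $\theta$ also has a cofinal tower of length $\theta$. If $\theta=\omega$, exponential boundedness leaves two mutually exclusive cases: the iterated exponentials of some element are cofinal, and then so is the definable closure of a tower of length $1$; or there is a cofinal tower of length $\omega$. This proves that $N(K)\leq2$ if $\theta=\omega$, and $N(K)\leq1$ otherwise.

Conversely, let $M\models\Texp$ be the definable closure of a tower of length $\theta$, or of length $1$ when $\theta=\omega$. Adjoining an element $b$ that fills a gap of a model gives a cofinal extension. For otherwise, by exchange, $b$ would be a definable function of an element above the model, and by monotonicity it would not determine a gap. As $\kappa^{<\kappa}=\kappa$, by repeatedly filling gaps we obtain a cofinal elementary extension $M'$ of $M$, of cardinality at most $\kappa$, with no gap whose characters are both $<\kappa$. Being non-archimedean, $M'$ has a gap, so $|M'|=\kappa$. Thus $M'$ is full of cofinality $\theta$, and its underlying field is isomorphic to $K$. So each of the cases above occurs on $K$.
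\end{proof}

Both values occur. For $N(K)=1$, take for $G$ the saturated divisible ordered abelian group of cardinality $\kappa$. For $N(K)=2$, take the union of a strictly increasing $\omega$-sequence of its convex subgroups.

\begin{corollary}\label{tri}
Let $|G|=\aleph_1$, and suppose that $K=\R((G))_{\aleph_1}$ has a $\Texp$-exponential. Then
\[N(K)=\begin{cases}
2^{\aleph_1}&\mbox{if $G$ has a countable cut},\\
2&\mbox{if it has none and its cofinality is countable},\\
1&\mbox{otherwise.}
\end{cases}\]
Under the continuum hypothesis all three cases occur.
\end{corollary}
\begin{proof}
As $G\simeq K/R_v$ contains a copy of $\R$, the hypothesis implies $2^{\aleph_0}=\aleph_1$. Also $G$ is divisible, and it has no largest archimedean class since $\Gamma\simeq G^{<0}$. Apply Theorems~\ref{main} and \ref{few}. Examples are given after Corollary~\ref{ks} and Theorem~\ref{few}.
\end{proof}

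We leave two questions open. What is $N(\R((G))_\kappa)$ when $G$ has no countable cut and Theorem~\ref{few} does not apply? And is condition (H) really needed in Theorem~\ref{ranks}?

\bigskip\noindent{\bf References}
{\small
\begin{list}{}{\setlength{\labelwidth}{7.5em}\setlength{\labelsep}{0em}\setlength{\leftmargin}{7.5em}\setlength{\itemsep}{0pt}}
\newcommand{\lit}[1]{\item[{[#1]}\hfill]}
\lit{A--P} Aschenbrenner, M.\ -- Pynn-Coates, N.: {\it Characterizing the surreals of countable length}, arXiv:2612.30277 (2026)
\lit{B--K--M--M} Berarducci, A.\ -- Kuhlmann, S.\ -- Mantova, V.\ -- Matusinski, M.: {\it Exponential fields and Conway's omega-map}, arXiv:1810.03029
\lit{B--M} Berarducci, A.\ -- Mantova, V.: {\it Surreal numbers, derivations and transseries}, J.\ Eur.\ Math.\ Soc.\ {\bf 20} (2018), 339--390
\lit{D--M--M} van den Dries, L.\ -- Macintyre, A.\ -- Marker, D.: {\it The elementary theory of restricted analytic fields with exponentiation}, Ann.\ of Math.\ {\bf 140} (1994), 183--205
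\lit{F--S} Friedman, H.\ -- Stanley, L.: {\it A Borel reducibility theory for classes of countable structures}, J.\ Symbolic Logic {\bf 54} (1989), 894--914
\lit{K} Kuhlmann, S.: {\it Ordered Exponential Fields}, Fields Institute Monographs 12, AMS (2000)
\lit{K--K} Kuhlmann, F.-V.\ -- Kuhlmann, S.: {\it The exponential rank of nonarchimedean exponential fields}, arXiv:math/9708212
\lit{K--K--S} Kuhlmann, F.-V.\ -- Kuhlmann, S.\ -- Shelah, S.: {\it Exponentiation in power series fields}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 125} (1997), 3177--3183
\lit{K--S} Kuhlmann, S.\ -- Shelah, S.: {\it $\kappa$-bounded exponential-logarithmic power series fields}, Ann.\ Pure Appl.\ Logic {\bf 136} (2005), 284--296; arXiv:math/0512220
\lit{Kr} Krapp, L.\ S.: {\it Value groups and residue fields of models of real exponentiation}, arXiv:1803.03153
\lit{M--M} Marker, D.\ -- Miller, C.: {\it Levelled o-minimal structures}, Rev.\ Mat.\ Univ.\ Complut.\ Madrid {\bf 10} (1997), supplementary issue, 241--249
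\lit{R} Ressayre, J.-P.: {\it Integer parts of real closed exponential fields}, in: Arithmetic, Proof Theory, and Computational Complexity, Oxford Univ.\ Press (1993), 278--288
\lit{Ro} Rosenstein, J.\ G.: {\it Linear Orderings}, Academic Press (1982)
\lit{T} Tarski, A.: {\it A Decision Method for Elementary Algebra and Geometry}, 2nd ed., University of California Press (1951)
\lit{W} Wilkie, A.: {\it Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J.\ Amer.\ Math.\ Soc.\ {\bf 9} (1996), 1051--1094
\end{list}}
\end{document}
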